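\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\setenumerate[1]{label=$(\alph*)$,leftmargin=*}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\let\leq\leqslant
\let\geq\geqslant
\newcommand{\sub}{\sqsubseteq}
\newcommand{\pv}[1]{\mathsf{#1}}
\newcommand{\lcm}{\operatorname{lcm}}

\begin{document}

\title{Subword-reducing normal forms for regular languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Diekert, Kufleitner, Reinhardt and Walter proved that every regular
  language is a union of classes of a finite, confluent,
  length-reducing rewriting system with finitely many irreducible
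  words. We show that the system can be chosen so that its rules only
  erase letters. In particular, every regular language has a
  Parikh-reducing system, which answers an open question. The monoid
  presented by our system has no subgroups other than those of the
  syntactic monoid. Over a fixed alphabet, the system has singly
  exponential size, and exponential size cannot be avoided. The proof
  combines the synchronization of powers of Lyndon words with a sparse
  set of markers.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{Church--Rosser system} over an alphabet $X$ is a finite set of
rules $\ell\to r$, with $r$ shorter than $\ell$, such that every word
is rewritten to the same irreducible word in whatever order the rules
are applied. The system has \emph{finite index} if there are only
finitely many irreducible words, and it \emph{recognizes} a language
if membership of a word depends only on its irreducible descendant. A
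language recognized by a system of finite index is regular. The
converse problem goes back to McNaughton, Narendran and
Otto~\cite{MNO}, who asked whether every regular language is
\emph{Church--Rosser congruential}, that is, a finite union of classes
of a Church--Rosser system.

One reason for interest in such systems is that they give each word a
normal form which can be computed in linear time by local
simplifications~\cite{BO}. The difficulty lies in ties. An element of
a finite monoid may have several shortest representatives, and a rule
such as $ba\to ab$ is not allowed. One has to pass to a larger finite
monoid in which all ties have disappeared. The problem becomes harder
when more is required of the rules. A rule is \emph{Parikh-reducing}
if it shortens the word without increasing the number of occurrences
of any letter; this amounts to decreasing the weight for every choice
of positive weights on the letters. It is \emph{subword-reducing} if
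$r$ is obtained from $\ell$ by erasing some letters, which is stronger
still.

The first results concerned particular families of regular
languages~\cite{NW}. Diekert, Kufleitner and Weil~\cite{DKW} then
showed that star-free languages have subword-reducing systems of
finite index, which moreover present aperiodic monoids. The original
question was answered by Diekert, Kufleitner, Reinhardt and
Walter~\cite{DKRW}: for every regular language and every choice of
weights, there is a weight-reducing system of finite index. Their
system depends on the weights. Walter~\cite{Walter} obtained
Parikh-reducing systems in two cases, namely for languages whose
syntactic monoid has only Abelian subgroups and for group languages
over two letters. He also studied the size of Church--Rosser systems,
giving an exponential lower bound and, for groups, a triply
exponential upper bound.

The existence of Parikh-reducing systems for all regular languages was
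left open by these works. To our knowledge it has remained open, as
has the stronger question for subword-reducing systems. We are also
not aware of an earlier elementary bound on the size of a system for
an arbitrary finite monoid, even if the rules are only required to
reduce length.

\subsection*{Contributions}

We prove that every regular language is recognized by a
subword-reducing Church--Rosser system of finite index
(Corollary~\ref{c:main}). The monoid presented by the system maps onto
the syntactic monoid by a homomorphism which is injective on
subgroups. Over a fixed alphabet, the length of the irreducible words
is polynomial in the size of the syntactic monoid. For length-reducing
systems, the degree of the polynomial does not depend on the alphabet
either (Corollary~\ref{c:length}). The resulting singly exponential
bound on the number of rules is optimal up to the degree of the
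polynomial in the exponent.

We use a synchronization lemma from the proof by Almeida, Costa and
Zeitoun~\cite{ACZ} of the uniqueness of McCammond's normal forms for
$\omega$-terms~\cite{McC}. They attach to a normal form the language
of its expansions, obtained by raising exponents. They show that
expansions of distinct normal forms of rank~1 cannot meet, because
long powers of Lyndon words synchronize, and they reach higher ranks
by \emph{freezing} the lower ones into a new alphabet. Our argument has
two similar steps, with the number of letters that may be missing from a
block in the role of the rank.

Expansions only account for periodic factors. For the others we
replace the text between two markers by a standard word. Both the
contraction of powers and this kind of replacement already appear
in~\cite{DKRW}, where markers are ranked and the standard words are
designed so as not to create markers of higher rank. The new point is
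to use markers that can never be close to one another. The standard
word may then simply be a shortest word with the required value, and
the markers that it creates are harmless. This makes the rules erasing
and the normal forms short. It also treats all finite monoids at once,
without the reduction to groups through local divisors used
in~\cite{DKRW}.

Section~\ref{sec:prelim} fixes notation and explains how rewriting
systems are obtained from normal forms. Section~\ref{sec:expansions}
deals with expansions of powers, and Section~\ref{sec:markers}
constructs the markers. In Section~\ref{sec:CR} we state the main
theorem, prove its basic case and derive the results on Church--Rosser
systems. The proof is completed in Section~\ref{sec:freezing}.
Section~\ref{sec:applications} contains applications to varieties of
languages and to pseudowords, together with the lower bound.

\section{Preliminaries}
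\label{sec:prelim}

We use~\cite{Lothaire} as a reference for words, \cite{BO} for
rewriting, and~\cite{Almeida} for finite and profinite monoids.

\subsection{Words}

All alphabets are finite and nonempty. The empty word is denoted
by~$1$ and the length of a word $w$ by~$|w|$. A \emph{factor} of $w$
consists of consecutive letters, whereas a \emph{subword} is obtained
by erasing any set of letters. We write $u\sub w$ if $u$ is a subword
of~$w$. This partial order is compatible with multiplication.

A positive integer $a$ is a \emph{period} of a word if any two of its
letters at distance $a$ are equal. We need the following form of the
theorem of Fine and Wilf.

\begin{Prop}
  \label{p:FW}
  A word of length at least $a+b$ with periods $a$ and $b$ has period
  $\gcd(a,b)$.\qed
\end{Prop}

Once the alphabet is ordered, a \emph{Lyndon word} is a primitive word
which is lexicographically least among its conjugates. A word with
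period $a$ is a factor of a power of a Lyndon word of length at
most~$a$. By a \emph{code} we mean a finite nonempty set
$Y\subseteq X^+$ which freely generates a submonoid $Y^*$ of~$X^*$. A
code may itself be used as an alphabet.

\subsection{Finite monoids}

Let $M$ be a finite monoid. Each $m\in M$ has a \emph{period}
$n\leq|M|$. It satisfies $m^{i+n}=m^i$ for all $i\geq|M|$, and
$m^i=m^j$ implies that $n$ divides $i-j$. If $\varphi:Y^*\to M$ is a
homomorphism, then every element of its image is the value of a word
of length less than~$|M|$.

For a pseudovariety $\pv H$ of groups, $\overline{\pv H}$ is the
pseudovariety of all finite monoids whose subgroups lie in~$\pv H$.
When $\pv H$ is trivial, this is the pseudovariety $\pv A$ of
aperiodic monoids.

\subsection{Rewriting systems and normal forms}

For a Church--Rosser system $S$ over $X$, we denote by $X^*/S$ the
quotient of $X^*$ by the congruence generated by the rules. Each class
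contains exactly one irreducible word. It is convenient to construct
the irreducible words first and to recover the rules afterwards.

\begin{Def}
  Let $\varphi:Y^*\to M$ be a homomorphism into a finite monoid. A
  \emph{normal form} for $\varphi$ is a mapping $\nu:Y^*\to Y^*$ with
  finite image such that $\nu\circ\nu=\nu$, $\varphi\circ\nu=\varphi$,
  and the relation $\nu(u)=\nu(v)$ is a congruence. It is
  \emph{aperiodic} if, for every $u\in Y^*$ such that the sequence
  $(\varphi(u^k))_k$ is eventually constant, the sequence
  $(\nu(u^k))_k$ is also eventually constant.
\end{Def}

\begin{Lemma}
  \label{l:rules}
  Let $\nu$ be a normal form for $\varphi:X^*\to M$ such that
  $|\nu(w)|<|w|$ whenever $\nu(w)\neq w$, and let $N$ be its image.
  Then
  $$S_\nu=\{\,ux\to\nu(ux):\ u\in N,\ x\in X,\ ux\notin N\,\}$$
  is a Church--Rosser system whose set of irreducible words is $N$,
  and $\varphi$ induces a homomorphism $\theta:X^*/S_\nu\to M$. If
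  $\nu$ is aperiodic, then $\theta$ is injective on every subgroup.
\end{Lemma}

\begin{proof}
  The rules are finite in number, shorten words and preserve the value
  of~$\nu$. We have $1\in N$. Hence the shortest prefix outside $N$ of
  a word $w\notin N$ is the left side of a rule, and $w$ is reducible.
  If a word $w\in N$ could be rewritten to $w'$, we would get
  $|w|=|\nu(w')|\leq|w'|<|w|$. Thus $N$ is the set of irreducible
  words, and every maximal sequence of rewritings from a word $w$ ends
  in $\nu(w)$. This proves the first assertion.

  Let $g$ belong to a subgroup with identity $e$, and suppose that
  $\theta(g)=\theta(e)$. If $u$ represents $g$, then $\varphi(u)$ is
  idempotent. When $\nu$ is aperiodic, it follows that $g^k=g^{k+1}$
  for some $k$, so that $g=e$.
\end{proof}

\section{Expansions of short powers}
\label{sec:expansions}

Throughout this section and the next, we fix an alphabet $Y$, a
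homomorphism $\varphi:Y^*\to M$ into a finite monoid, and an integer
$D\geq\max\{2,|M|\}$. A Lyndon word $z$ is \emph{short} if $|z|<D$. We
denote by $n_z$ the period of $\varphi(z)$.

\begin{Def}
  Let $t=13D$. A \emph{contraction} is a step of the form
  $$x\,z^{t+n_z}\,y\ \longrightarrow\ x\,z^{t}\,y,$$
  where $x,y\in Y^*$ and $z$ is a short Lyndon word. A word is an
  \emph{expansion} of $w$ if it can be transformed into $w$ by a
  possibly empty sequence of contractions.
\end{Def}

Since $t\geq|M|$, contractions preserve the value of~$\varphi$. The
next lemma is the synchronization property on which~\cite{ACZ} rests;
see \cite[Lemma~4.2]{ACZ}.

\begin{Lemma}
  \label{l:synchro}
  Let $z$ and $z'$ be Lyndon words. If, in some word, an occurrence of
  a power of $z$ and an occurrence of a power of $z'$ have at least
  $|z|+|z'|$ positions in common, then $z=z'$ and the starting
  positions of the two occurrences are congruent modulo~$|z|$.
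\end{Lemma}

\begin{proof}
  The common part has period $\gcd(|z|,|z'|)$ by
  Proposition~\ref{p:FW}. It begins with a conjugate of $z$ and with a
  conjugate of $z'$, both of which are primitive. These conjugates are
  therefore equal, and so $z=z'$. The second assertion holds because
  the $|z|$ cyclic shifts of a primitive word are distinct.
\end{proof}

It follows that distinct fully contracted words have no expansion in
common. For the contraction rules themselves, this observation is also
used in~\cite{DKRW}.

\begin{Prop}
  \label{p:rho}
  Every word $w$ is an expansion of a unique word $\rho(w)$ which
  admits no contraction.
\end{Prop}

\begin{proof}
  Contractions shorten words. By Newman's lemma, it suffices to show
  that the results of two contractions of the same word have a common
  descendant. Let them act on occurrences of $z^{t+n_z}$ and
  $z'^{\,t+n_{z'}}$.

  If these occurrences have at least $2D$ positions in common, then
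  Lemma~\ref{l:synchro} shows that $z=z'$ and that their union is a
  power of~$z$. Both contractions lower its exponent by $n_z$, so they
  give the same word.

  Otherwise, since both occurrences have length at least $t>2D$,
  neither contains the other. Say that the occurrence of $z^{t+n_z}$
  starts first. We may perform the first contraction by erasing the
  first $n_z$ copies of $z$, and the second by erasing the last
  $n_{z'}$ copies of~$z'$. As the overlap is shorter than $t$, each
  erasure leaves the other occurrence intact. Performing both erasures
  yields a common descendant.
\end{proof}

\section{A sparse set of markers}
\label{sec:markers}

This section provides markers which keep their distance from one
another and yet occur near every nonperiodic factor. The existence of
such markers is Krieger's marker lemma~\cite{Krieger}. To obtain
polynomial bounds, we use one round of colour reduction, in the manner
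of Cole and Vishkin~\cite{CV} and Linial~\cite{Linial}. Put
$$\lambda=\lceil\log_2(|Y|+1)\rceil,\qquad q=25D^4\lambda^2,\qquad
E=(q+2)D.$$

\begin{Prop}
  \label{p:markers}
  There is a set of words of length $6D$ over $Y$, called
  \emph{markers}, with the following properties.
  \begin{enumerate}
  \item\label{i:nonper} No marker has a period less than $D$.
  \item\label{i:sparse} In any word, two distinct occurrences of
    markers start at distance at least $D$ from each other.
  \item\label{i:dense} A word of length at least $2E+2D$ which contains
    no marker is of the form $pus$, where $|p|=|s|=E$ and $u$ has a
    period less than $D$.
  \end{enumerate}
\end{Prop}

The proof occupies the rest of the section. In a word $w$, the
\emph{window} at position $i$ is the factor of length $2D$ starting
at~$i$. The position is \emph{active} if its window has no period less
than~$D$. Two active positions $i$ and $j$ are \emph{neighbours} if
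$0<|i-j|<D$. Neighbours have different windows, since otherwise these
windows would have period $|i-j|$.

Number the words of length $2D$ by distinct integers in
$[0,2^{2D\lambda})$, and write $\#_i$ for the number of the window
at~$i$. For an active position $i$, let
$$\Delta_i=\prod_{j\text{ neighbour of }i}|\#_i-\#_j|,$$
so that $1\leq\Delta_i\leq2^{4D^2\lambda}$. Let $m_i$ be the least
positive integer which does not divide~$\Delta_i$. The \emph{colour}
of $i$ is the pair $(m_i,\ \#_i\bmod m_i)$. It is determined by the
letters in positions $i-D+1,\ldots,i+3D-2$, and we only use it when
all these positions exist.

\begin{Lemma}
  \label{l:colours}
  There are at most $q$ colours, and neighbours have different
  colours.
\end{Lemma}

\begin{proof}
  If neighbours $i$ and $j$ had the same colour, then $m_i$ would
  divide $\#_i-\#_j$, hence also $\Delta_i$, which is impossible.

  To bound $m_i$, recall that $\lcm(1,\ldots,2r+1)\geq4^r$. Indeed,
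  the integral $\int_0^1x^r(1-x)^r\,dx$ is positive and at most
  $4^{-r}$, and its product with this least common multiple is an
  integer (see~\cite{Nair}). For $r=2D^2\lambda+1$ we have
  $4^r>\Delta_i$. Hence $m_i\leq4D^2\lambda+3\leq5D^2\lambda$, which
  leaves at most $q$ possible pairs.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:markers}]
  Fix a total order on the colours. A position $i$ of $w$ is
  \emph{inner} if $2D<i\leq|w|-4D+1$. An inner position is
  \emph{marked} if it is active and its colour is smaller than the
  colours of all its neighbours. This depends only on the letters in
  positions $i-2D,\ldots,i+4D-1$. We define the markers to be the
  words of length $6D$ in which position $2D+1$ is marked. Occurrences
  of markers in a word then correspond to its marked positions.

  A marker contains the window of an active position, which
  gives~\ref{i:nonper}. Two marked positions at distance less than $D$
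  would be neighbours, each with a smaller colour than the other. This
  gives~\ref{i:sparse}.

  For~\ref{i:dense}, let $w=pus$ contain no marker, where $|p|=|s|=E$
  and $|u|\geq2D$. Suppose that the window of an active position $i$
  lies within~$u$. Every position at distance at most $qD$ from $i$ is
  inner and is not marked. By Lemma~\ref{l:colours}, each of them that
  is active has a neighbour of smaller colour. Starting from $i$ and
  moving $q$ times to such a neighbour, we meet $q+1$ different
  colours, a contradiction. Hence every factor of $u$ of length $2D$
  has a period less than~$D$.

  Write $u=u_1u_2\cdots$ with the $u_i$ letters, and suppose that
  $u_1\cdots u_k$ has a period $a<D$, where $2D\leq k<|u|$. The factor
  of length $2D$ ending with $u_{k+1}$ has a period $b<D$. These two
  words share $2D-1\geq a+b$ positions, on which $\gcd(a,b)$ is a
  period by Proposition~\ref{p:FW}. Therefore
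  $u_{k+1}=u_{k+1-b}=u_{k+1-a}$. By induction, a period $a<D$ of the
  first window of $u$ is a period of~$u$.
\end{proof}

\section{The Church--Rosser problem for regular languages}
\label{sec:CR}

We can now state the main theorem. Its proof is completed in the next
section. Define integers $c_d$ by $c_0=12$ and $c_{d+1}=(c_d+1)^2$.

\begin{Thm}
  \label{t:main}
  Every homomorphism $\varphi:X^*\to M$ into a finite monoid has an
  aperiodic normal form $\nu$ such that, for all $w\in X^*$,
  $$\nu(w)\sub w\qquad\text{and}\qquad
  |\nu(w)|\leq\bigl(3\,|M|\,|X|\bigr)^{c_{|X|}}.$$
\end{Thm}

The basic case is the following result, which combines the two
preceding sections.

\begin{Prop}
  \label{p:basic}
  Let $\varphi:Y^*\to M$ be a homomorphism into a finite monoid, let
  $D\geq\max\{2,|M|\}$, and let $\lambda=\lceil\log_2(|Y|+1)\rceil$.
  There is an aperiodic normal form $\nu$ for $\varphi$ such that, for
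  every $w\in Y^*$:
  \begin{enumerate}
  \item\label{i:steps} $\nu(w)$ is obtained from $w$ by a sequence of
    steps, each of which either erases a nonempty factor or replaces a
    factor of length at least $D$ by a word of length less than $|M|$;
  \item\label{i:bound} $|\nu(w)|\leq105\,D^5\lambda^2$.
  \end{enumerate}
\end{Prop}

To construct $\nu$, we use the contractions of
Section~\ref{sec:expansions} and the markers of
Section~\ref{sec:markers}. For each $m\in\varphi(Y^*)$, fix a word
$v_m$ of length less than $|M|$ with $\varphi(v_m)=m$, and let $V$ be
the set of these words. A \emph{replacement} is a step of the form
\begin{equation}
  \label{eq:replacement}
  x\,\omega\,u\,\omega'\,y\ \longrightarrow\
  x\,\omega\,v_{\varphi(u)}\,\omega'\,y,
\end{equation}
where $\omega$ and $\omega'$ are markers and $|u|\geq D$. Like
contractions, replacements shorten words and preserve~$\varphi$.

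Let $w$ be a word containing a marker. Its \emph{head} is its shortest
prefix that ends with a marker, and its \emph{tail} is its shortest
suffix that begins with a marker. If the head $h$ and the tail $s$ do
not overlap, then $w=hbs$ for a possibly empty word $b$, called the
\emph{body} of~$w$. We say that $w$ is \emph{large} if it has a body
$b$ such that $|b|\geq D$ or $b\in V$. All other words, including
those with no marker, are \emph{small}. We put
\begin{equation}
  \label{eq:nu}
  \nu(w)=
  \begin{cases}
    \rho(h)\,v_{\varphi(b)}\,\rho(s)&\text{if $w=hbs$ is large,}\\
    \rho(w)&\text{if $w$ is small.}
  \end{cases}
\end{equation}

The next lemma is where the sparseness of the markers is needed.

\begin{Lemma}
  \label{l:replacement}
  A replacement does not change the value of $\nu$.
\end{Lemma}

\begin{proof}
  Consider a word $w=x\omega u\omega'y$, where $\omega$ and $\omega'$
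  are markers and either $|u|\geq D$ or $u\in V$. Both sides
  of~\eqref{eq:replacement} have this form. The head $h$ of $w$ is the
  head of $x\omega$, and the tail $s$ of $w$ is the tail of $\omega'y$.
  Writing $x\omega=hx_1$ and $\omega'y=y_1s$, we see that $w$ has body
  $x_1uy_1$.

  If $x_1\neq1$, then the marker at the end of $h$ and the displayed
  $\omega$ are distinct occurrences whose ends are at distance
  $|x_1|$. All markers have the same length, so $|x_1|\geq D$ by
  Proposition~\ref{p:markers}\ref{i:sparse}. Likewise, $y_1=1$ or
  $|y_1|\geq D$. Thus the body is either $u$ itself or a word of
  length at least $D$. In both cases $w$ is large, and
  $\nu(w)=\rho(h)\,v_{\varphi(x_1uy_1)}\,\rho(s)$. This word depends on
  $u$ only through $\varphi(u)$.
\end{proof}

\begin{Lemma}
  \label{l:contraction}
  A contraction does not change the value of $\nu$.
\end{Lemma}

\begin{proof}
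  Let $w=xz^{t+n}y$ and $w'=xz^ty$, where $z$ is a short Lyndon word
  and $n=n_z$. Put $x'=xz^{6D}$ and $y'=z^{6D}y$. Since $t=13D$, we
  have
  $$w=x'z^{D+n}y',\qquad w'=x'z^Dy'.$$
  By Proposition~\ref{p:markers}\ref{i:nonper}, no marker is a factor
  of a power of~$z$. Hence every occurrence of a marker in $w$ or in
  $w'$ either starts in $x$, in which case it lies within $x'$, or
  ends in $y$, in which case it lies within $y'$.

  If neither $x'$ nor $y'$ contains a marker, then both words are
  small, and $\rho(w)=\rho(w')$ by Proposition~\ref{p:rho}.

  If both $x'$ and $y'$ contain markers, then $w$ and $w'$ have the
  same head and the same tail. Their bodies have the forms
  $x_1z^{D+n}y_1$ and $x_1z^Dy_1$. These have length at least $D$, and
  they have the same image under $\varphi$ because $D\geq|M|$. So both
  words are large and $\nu(w)=\nu(w')$.

  Suppose finally that only $x'$ contains a marker, the remaining case
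  being symmetric. Then $w$ and $w'$ have the same head, and their
  tails start at the same position, which lies in~$x$. Hence either
  neither word has a body or they have the same body, and so they are
  both large or both small. The tail of $w$ contracts to the tail of
  $w'$. In either line of~\eqref{eq:nu}, Proposition~\ref{p:rho} now
  gives $\nu(w)=\nu(w')$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:basic}]
  Every word $w$ can be transformed into $\nu(w)$ by contractions and
  replacements. This is clear if $w$ is small. If $w=hbs$ is large,
  then either $b=v_{\varphi(b)}$ already, or $|b|\geq D$ and one
  replacement turns $b$ into $v_{\varphi(b)}$. It then remains to
  contract $h$ and~$s$. This proves~\ref{i:steps} and the equality
  $\varphi\circ\nu=\varphi$. Together with Lemmas~\ref{l:replacement}
  and~\ref{l:contraction}, it also shows that $\nu\circ\nu=\nu$, and
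  that $\nu(w)=\nu(w')$ if and only if $w$ and $w'$ are connected by
  such steps and their inverses. The latter relation is a congruence.

  We next prove~\ref{i:bound}, which implies that $\nu$ has finite
  image. Let $w=\nu(w)$. No step applies to $w$, since the resulting
  shorter word could be transformed back into $w$ without increasing
  its length. In particular, the body of $w$, if there is one, has
  length less than~$D$. A factor of $w$ with a period less than $D$ is
  a factor of a power of a short Lyndon word $z$ and does not contain
  $z^{t+n_z}$. Its length is therefore less than
  $$(t+n_z+1)|z|\leq(14D+1)(D-1)<14D^2.$$
  By Proposition~\ref{p:markers}\ref{i:dense}, every factor of $w$
  containing no marker has length less than $2E+14D^2$. This applies
  to $w$ itself if it has no marker. Otherwise it applies to the head
  without its last letter and to the tail without its first letter.
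  In all cases,
  $$|w|\leq4E+28D^2+D=100D^5\lambda^2+28D^2+9D\leq105D^5\lambda^2.$$

  It remains to check that $\nu$ is aperiodic. Let $u\in Y^+$ be such
  that $(\varphi(u^k))_k$ is eventually constant. Suppose first that
  $u^c=x\omega y$ for some exponent $c$ and some marker~$\omega$. For
  $k\geq D$, one replacement transforms
  $$u^{k+2c}=x\omega\,(yu^kx)\,\omega y
  \qquad\text{into}\qquad
  x\omega\,v_{\varphi(yu^kx)}\,\omega y,$$
  and the latter word is independent of $k$ for large~$k$.

  Suppose now that no power of $u$ contains a marker. By
  Proposition~\ref{p:markers}\ref{i:dense}, the powers of $u$ have
  arbitrarily long factors with a period less than~$D$. By
  Lemma~\ref{l:synchro}, there are a short Lyndon word $z=z_1z_2$ and
  an integer $j\geq1$ such that $u=(z_2z_1)^j$. Multiplying the
  equality $\varphi(u^k)=\varphi(u^{k+1})$ by $\varphi(z_1)$ on the
  left and by $\varphi(z_2)$ on the right, we obtain
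  $\varphi(z)^{jk+1}=\varphi(z)^{jk+j+1}$. Hence $n_z$ divides~$j$. For
  large $k$, the word $u^{k+1}=z_2z^{jk+j-1}z_1$ is then an expansion
  of $u^k=z_2z^{jk-1}z_1$, so that $\nu(u^{k+1})=\nu(u^k)$.
\end{proof}

Taking $Y=X$ and applying Lemma~\ref{l:rules}, we obtain a new proof
that regular languages are Church--Rosser congruential~\cite{DKRW},
now with a polynomial bound on the irreducible words.

\begin{Cor}
  \label{c:length}
  Let $L\subseteq X^*$ be recognized by a monoid with $n\geq2$
  elements. Then $L$ is recognized by a Church--Rosser system whose
  irreducible words have length at most
  $$B=105\,n^5\,\lceil\log_2(|X|+1)\rceil^2.$$
  The system has at most $(|X|+1)^{B+1}$ rules, whose sides have
  length at most $B+1$.\qed
\end{Cor}

Theorem~\ref{t:main} yields the stronger conclusion announced in the
introduction.

\begin{Cor}
  \label{c:main}
  Let $\varphi:X^*\to M$ be a homomorphism into a finite monoid. There
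  is a subword-reducing Church--Rosser system $S$ of finite index such
  that $\varphi$ induces a homomorphism $X^*/S\to M$ which is injective
  on every subgroup. For fixed $X$, the irreducible words have length
  $|M|^{O(1)}$ and the number of rules is $2^{|M|^{O(1)}}$.

  In particular, every regular language is recognized by a
  Church--Rosser system of finite index which is subword-reducing,
  hence Parikh-reducing.
\end{Cor}

\begin{proof}
  Let $\nu$ be given by Theorem~\ref{t:main}. If $\nu(w)\neq w$, then
  $\nu(w)$ is a proper subword of $w$. So Lemma~\ref{l:rules} applies,
  and all the rules of $S_\nu$ are subword-reducing. The bounds follow
  from the bound on $|\nu(w)|$ and the definition of~$S_\nu$. For the
  last assertion, take for $\varphi$ the syntactic homomorphism of the
  language.
\end{proof}

\section{Normal forms that are subwords}
\label{sec:freezing}

We prove Theorem~\ref{t:main} in this section. A replacement
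substitutes a short word for a long one, but the long word may lack
some of the letters of the short one. The remedy is to apply
Proposition~\ref{p:basic} only to codes whose words all contain the
same letters, and to reach such codes by freezing.

Fix $\varphi:X^*\to M$. For a code $Y\subseteq X^+$, a \emph{good
  normal form on $Y^*$} is an aperiodic normal form $\nu$ for the
restriction of $\varphi$ to $Y^*$ such that $\nu(w)\sub w$ for all
$w\in Y^*$. Here and below, subwords and lengths are taken in~$X^*$.
We write $\|\nu\|$ for the maximum length of a word in the image of
$\nu$, and $\|Y\|$ for the maximum length of a word of~$Y$.

The following lemma freezes the normal forms over a part of $Y$ into
the letters of a new code. It is a variant of the inductive step
of~\cite{DKW}, in which the set $C$ consists of a single letter.

\begin{Lemma}
  \label{l:freeze}
  Let a code $Y$ be the disjoint union of nonempty sets $B$ and $C$.
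  Let $\nu_0$ be a good normal form on $B^*$, with image $N_0$. Then
  $K=N_0C$ is a code. If $\nu_1$ is a good normal form on $K^*$, then
  there is a good normal form $\nu$ on $Y^*$ such that
  $$\|\nu\|\leq2\|\nu_0\|+\|Y\|+\|\nu_1\|.$$
\end{Lemma}

\begin{proof}
  A word of $(B^*C)^*$ has a unique factorization over $B^*C$, obtained
  by cutting its factorization over $Y$ after each factor from~$C$.
  Hence $K$ is a code, and there is a homomorphism
  $\sigma:(B^*C)^*\to K^*$ such that $\sigma(uc)=\nu_0(u)c$ for
  $u\in B^*$ and $c\in C$. It fixes every word of $K^*$, and it
  satisfies $\varphi(\sigma(u))=\varphi(u)$ and $\sigma(u)\sub u$.

  For $w\in B^*$, put $\nu(w)=\nu_0(w)$. Every other word of $Y^*$ can
  be written uniquely as
  \begin{equation}
    \label{eq:factorization}
    w=p\,c\,u\,s\qquad
    \text{with }p,s\in B^*,\ c\in C,\ u\in(B^*C)^*,
  \end{equation}
  and we put
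  \begin{equation}
    \label{eq:frozen}
    \nu(w)=\nu_0(p)\;c\;\nu_1(\sigma(u))\;\nu_0(s).
  \end{equation}
  Clearly $\nu$ preserves $\varphi$, satisfies $\nu(w)\sub w$, and has
  the required bound. The right side of~\eqref{eq:frozen} is again a
  factorization of the form~\eqref{eq:factorization}. Therefore
  $\nu\circ\nu=\nu$, and $\nu(w)$ determines the four factors
  in~\eqref{eq:frozen}.

  To see that $\nu$ defines a congruence, we check that $\nu(wy)$ and
  $\nu(yw)$ are determined by $\nu(w)$ and $y$, for $y\in Y$. This is
  immediate when $w\in B^*$. Let $w$ be as
  in~\eqref{eq:factorization}. If $y\in B$, then multiplication by $y$
  changes $s$ into $sy$, or $p$ into $yp$, and it suffices to note that
  $\nu_0$ defines a congruence. If $y\in C$, then
  $$\nu(wy)=\nu_0(p)\,c\,\nu_1\bigl(\sigma(u)\cdot\nu_0(s)y\bigr),
  \qquad
  \nu(yw)=y\,\nu_1\bigl(\nu_0(p)c\cdot\sigma(u)\bigr)\,\nu_0(s).$$
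  As $\nu_1$ defines a congruence, these words depend on $u$ only
  through $\nu_1(\sigma(u))$.

  Finally, suppose that $(\varphi(w^k))_k$ is eventually constant. If
  $w\in B^*$, then so is $(\nu(w^k))_k$, because $\nu_0$ is aperiodic.
  Otherwise, let $w$ be as in~\eqref{eq:factorization} and put
  $v=uspc$. Then $w^{k+1}=pc\,v^ku\,s$, whence
  $$\nu(w^{k+1})=\nu_0(p)\,c\,\nu_1\bigl(\sigma(v)^k\sigma(u)\bigr)\,
  \nu_0(s).$$
  Since $v^{k+1}=us\,w^k\,pc$, the sequence
  $(\varphi(\sigma(v)^k))_k$ is eventually constant. The aperiodicity
  of $\nu_1$ now gives that of~$\nu$.
\end{proof}

Define the \emph{rank} of a code $Y\subseteq X^+$ to be the number of
letters of $X$ which occur in some, but not all, of the words of~$Y$.
Put $\mu=3\,|M|\,|X|$.

\begin{Prop}
  \label{p:rank}
  If $Y\subseteq X^+$ is a code of rank at most $d$, then there is a
  good normal form $\nu$ on $Y^*$ with $\|\nu\|\leq(\mu\|Y\|)^{c_d}$.
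\end{Prop}

\begin{proof}
  We use induction on $d$. Put $D=\mu\|Y\|$, so that $D\geq3$ and
  $D\geq|M|$.

  Let $d=0$. All the words of $Y$ then have the same set $X_0$ of
  letters. Apply Proposition~\ref{p:basic} to the alphabet $Y$ and the
  integer $D$. A product of at least $D$ words of $Y$ has, as a
  subword, every word over $X_0$ of length at most $D$. A product of
  fewer than $|M|$ words of $Y$ is such a word. Hence each of the steps
  in Proposition~\ref{p:basic}\ref{i:steps} passes to a subword, and
  the normal form $\nu$ is good. Since $|Y|+1\leq(|X|+1)^{\|Y\|}$, we
  have $\lambda\leq|X|\,\|Y\|\leq D$. Therefore
  $$\|\nu\|\leq105D^7\|Y\|\leq35D^8\leq D^{12}.$$

  Now let $d\geq1$ and put $c=c_{d-1}$. We may assume that $Y$ has
  positive rank, and choose a letter $x$ occurring in some but not all
  of its words. Let $C$ consist of the words of $Y$ which contain $x$,
  and let $B=Y\setminus C$. Every letter counted in the rank of $B$ is
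  counted in the rank of $Y$ and is different from~$x$. By induction,
  there is a good normal form $\nu_0$ on $B^*$ with
  $\|\nu_0\|\leq D^c$.

  Let $K=N_0C$ be the code of Lemma~\ref{l:freeze}. Its words are
  nonempty products of words of $Y$, and all of them contain~$x$. So
  $K$ also has rank at most $d-1$. Moreover,
  $\mu\|K\|\leq D(D^c+D)\leq D^{c+2}$. By induction again, there is a
  good normal form $\nu_1$ on $K^*$ with $\|\nu_1\|\leq D^{c(c+2)}$.
  Lemma~\ref{l:freeze} provides a good normal form $\nu$ on $Y^*$ with
  $$\|\nu\|\leq2D^c+D+D^{c(c+2)}\leq2D^{c(c+2)}\leq D^{(c+1)^2}
  =D^{c_d}.\qedhere$$
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:main}]
  Apply Proposition~\ref{p:rank} to the code $X$, which has rank at
  most $|X|$ and satisfies $\|X\|=1$.
\end{proof}

The exponent $c_{|X|}$ is doubly exponential in the size of the
alphabet. We do not know whether it can be replaced by an absolute
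constant, as it can for length-reducing systems by
Corollary~\ref{c:length}.

\section{Varieties, size and pseudowords}
\label{sec:applications}

The control of subgroups in Corollary~\ref{c:main} gives a description
by rewriting of every variety of languages defined by a condition on
subgroups.

\begin{Cor}
  \label{c:varieties}
  Let $\pv H$ be a pseudovariety of groups. The syntactic monoid of a
  language $L\subseteq X^*$ belongs to $\overline{\pv H}$ if and only
  if $L$ is recognized by a subword-reducing Church--Rosser system $S$
  such that $X^*/S\in\overline{\pv H}$.
\end{Cor}

\begin{proof}
  If $S$ recognizes $L$, then the syntactic monoid of $L$ is a quotient
  of $X^*/S$. Conversely, apply Corollary~\ref{c:main} to the syntactic
  homomorphism. Every subgroup of $X^*/S$ then embeds in a subgroup of
  the syntactic monoid.
\end{proof}

For the trivial pseudovariety, this is the theorem of~\cite{DKW} on
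star-free languages. For Abelian groups, it strengthens the
Parikh-reducing result of~\cite{Walter}.

We next show that exponential size is unavoidable. A lower bound of
this kind is given in~\cite{Walter}; we include a short proof, which
also counts the rules.

\begin{Prop}
  \label{p:lower}
  Let $S$ be a Church--Rosser system of finite index which recognizes
  the language $(X^n)^*$, whose syntactic monoid has $n$ elements. Then
  $S$ has at least $|X|^{n-1}$ irreducible words and at least
  $|X|^n/n$ rules.
\end{Prop}

\begin{proof}
  Let $\ell\to r$ be a rule, and choose $u$ such that $n$ divides
  $|\ell u|$. Then $n$ also divides $|ru|$. So $|\ell|-|r|$ is a
  positive multiple of $n$, and $|\ell|\geq n$. It follows that all
  words of length $n-1$ are irreducible.

  Let $w\in X^n$. Since $S$ has finite index, some power of $w$
  contains the left side of a rule, and the prefix of length $n$ of
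  this left side is a conjugate of~$w$. There are thus at least as many
  rules as conjugacy classes in $X^n$.
\end{proof}

Hence, over a fixed alphabet with at least two letters, the number of
rules needed for monoids with $n$ elements lies between
$2^{\Omega(n)}$ and $2^{n^{O(1)}}$, for length-reducing and for
subword-reducing systems alike. We have not tried to determine the
best degree in the upper bound.

Our last application concerns free profinite monoids. McCammond's
normal forms~\cite{McC,ACZ} describe those elements of the free
pro-$\pv A$ monoid that are given by $\omega$-terms.
Theorem~\ref{t:main} provides normal forms of another kind for all its
elements, in the shape of increasing sequences of finite words. We
write $\overline\Omega_X\pv V$ for the free pro-$\pv V$ monoid on~$X$.
It contains $X^*$ when $\pv V\supseteq\pv A$.

\begin{Thm}
  \label{t:pseudowords}
  Let $\pv H$ be a pseudovariety of groups and let
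  $\pv V=\overline{\pv H}$. There are locally constant mappings
  $\nu_k:\overline\Omega_X\pv V\to X^*$, for $k\geq1$, such that for all
  $u,v\in\overline\Omega_X\pv V$:
  \begin{enumerate}
  \item $\nu_1(u)\sub\nu_2(u)\sub\cdots$, and this sequence converges
    to $u$;
  \item $\nu_k(uv)$ is the irreducible descendant of
    $\nu_k(u)\nu_k(v)$ under a subword-reducing Church--Rosser system
    $S_k$ which depends only on $k$.
  \end{enumerate}
\end{Thm}

\begin{proof}
  Let $\psi_1,\psi_2,\ldots$ list, up to isomorphism, the homomorphisms
  from $X^*$ onto members of $\pv V$, and let $\eta_0$ be the trivial
  homomorphism. Given $\eta_{k-1}$, apply Corollary~\ref{c:main} to the
  product homomorphism $(\eta_{k-1},\psi_k)$. We obtain a system $S_k$
  such that $X^*/S_k\in\pv V$, and we let $\eta_k:X^*\to X^*/S_k$ be the
  quotient homomorphism. All these homomorphisms extend continuously
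  to $\overline\Omega_X\pv V$. Let $\nu_k(u)$ be the $S_k$-irreducible
  word which has the same image as $u$ under~$\eta_k$. Then $\nu_k$ is
  locally constant and has the second property.

  Since $\eta_k$ factors through $\eta_{k+1}$, the word $\nu_k(u)$ is
  the $S_k$-irreducible descendant of $\nu_{k+1}(u)$, hence a subword
  of it. For $j\leq k$, the homomorphism $\psi_j$ factors through
  $\eta_k$, so that $\psi_j(\nu_k(u))=\psi_j(u)$. This means that
  $\nu_k(u)$ converges to~$u$.
\end{proof}

\end{document}
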